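\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\fib}{fib}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
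\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}

\title{Local Gorenstein duality via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the ascent theorem for local Gorenstein duality due to Barthel, Castellana, Heard, and Valenzuela. It rests on the observation that, for a commutative ring spectrum with Noetherian homotopy, duality at one prime forces duality at every smaller prime. As a consequence, Gorenstein duality and local Gorenstein duality agree for the cochains on a connected space with Noetherian cohomology, and local Gorenstein duality for $p$-compact groups no longer depends on their classification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A commutative Noetherian local ring $(A,\fm)$ is Gorenstein precisely when its local cohomology $H^*_{\fm}(A)$ consists of a single copy of the injective hull $I_{\fm}$ of the residue field. This property passes to every localization $A_{\fp}$. The usual proof goes through finiteness of the injective dimension, which has no evident counterpart for general ring spectra.

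The statement itself does have a counterpart. Let $R$ be a commutative ring spectrum with $\pi_*R$ Noetherian. Each homogeneous prime $\fp$ gives rise to a local cohomology spectrum $\Gamma_{\fp}R$, and to a module $T_R(I_{\fp})$ whose homotopy is the injective hull of $(\pi_*R)/\fp$. Following \cite{BHV18,BCHV21}, $R$ has \emph{local Gorenstein duality} of shift $a$ if
\[
\Gamma_{\fp}R\simeq \Sigma^{a+d}\,T_R(I_{\fp}),\qquad d=\dim (\pi_*R)/\fp,
\]
for every $\fp$. At the maximal ideal, equivalences of this kind are supplied by the theory of Gorenstein ring spectra of Dwyer, Greenlees, and Iyengar \cite{DGI06}. To reach the remaining primes, Barthel, Castellana, Heard, and Valenzuela proved the following ascent theorem, which is the main result of \cite{BCHV21}. Its terms are defined in Section~\ref{sec:gorenstein}.

\begin{thm*}[Theorem~\ref{thm:ascent}]
Let $k$ be a field and $f\colon S\to R$ a finite morphism between dc-complete augmented $k$-algebras, with $R\otimes_Sk\to k$ cosmall. Suppose that $S$ and $R$ are orientable Gorenstein, of shifts $s$ and $r$. If $S$ has local Gorenstein duality of shift $s$, then $R$ has local Gorenstein duality of shift $r$.
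\end{thm*}

The original proof has two stages. The first identifies the relative dualizing module $\Hom_S(R,S)$, using an argument of Benson and Greenlees \cite{BG08} and a base change theorem for cellularization. The second invokes an earlier ascent theorem \cite[Theorem 4.27]{BHV18}, modeled on work of Benson \cite{Ben08}, which carries duality from the primes of $\pi_*S$ to those of $\pi_*R$. Pol and Williamson \cite{PW21} follow the same strategy in chromatic examples.

Our purpose is to show that both stages can be omitted. Nothing has to be carried along $f$ at the non-maximal primes, because duality localizes for ring spectra just as it does for rings.

\begin{thm*}[Theorem~\ref{thm:localize}]
Let $R$ be a ring spectrum such that $\pi_*R$ is Noetherian and local, with maximal ideal $\fm$. If $\Gamma_{\fm}R\simeq\Sigma^aT_R(I_{\fm})$, then $R$ has local Gorenstein duality of shift $a$.
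\end{thm*}

The proof moves down one prime at a time. For adjacent primes $\fp\subset\fq$ there is a connecting map $\Gamma_{\fp}R\to\Sigma\Gamma_{\fq}R$. Applied to this map, Nakayama's lemma and Baer's criterion show that $\pi_*\Gamma_{\fp}R$ is injective, and a length count shows that it is indecomposable. The only task left for $S$ in the ascent theorem is to ensure that $k\otimes_R-$ detects $\fm$-torsion modules, and this takes a few lines. The whole argument quotes only the basic facts on torsion and injective modules listed in Section~\ref{ssec:local}.

For cochain algebras, the auxiliary ring $S$ disappears altogether.

\begin{thm*}[Theorem~\ref{thm:spaces}]
Let $X$ be a space of Eilenberg--Moore type with $H^*(X;k)$ Noetherian. If $C^*(X;k)$ is Gorenstein of shift $a$, then it has local Gorenstein duality of shift $a$.
\end{thm*}

The applications in \cite{BCHV21} all require the construction of a suitable finite map $S\to C^*(X;k)$. For a $p$-compact group this map comes from a unitary embedding, whose existence \cite{CC17} is deduced from the classification of $p$-compact groups. The theorem above makes this input unnecessary. The introduction of \cite{BCHV21} also leaves open whether Gorenstein duality implies local Gorenstein duality. Proposition~\ref{prop:coconnective} shows that it does for every coconnective Noetherian augmented $k$-algebra with $\pi_0=k$.

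There are two earlier methods for passing from the maximal ideal to other primes. One is the dual localization of Greenlees and Lyubeznik \cite{GL00}, which is combined with a unitary embedding in \cite{BG08}. The other, closest in spirit to Theorem~\ref{thm:localize}, is due to Benson, Iyengar, Krause, and Pevtsova \cite{BIKP19,BIKP21}. For finite group schemes and finite-dimensional Gorenstein algebras, they derive local duality from Tate or Auslander--Reiten duality by constructing generic points over transcendental extensions of $k$. Neither method is used here. The use of Nakayama's lemma between adjacent primes is familiar from Bass's work on injective resolutions \cite{Bas63}, and Lemma~\ref{lem:baer} adapts the classical fact that a pure submodule of an injective module over a Noetherian ring is injective, with purity understood as in \cite{Kra00}.

\subsection*{Conventions}
Ring spectra are $E_\infty$, and $k$ is a field. Ideals, modules, and Hom groups over $\pi_*R$ are graded, elements are homogeneous, and the words \emph{local}, \emph{length}, and \emph{dimension} have their graded meaning. We call $R$ Noetherian if $\pi_*R$ is. Local Gorenstein duality is a property of Noetherian ring spectra: this hypothesis is explicit in \cite{BHV18} and implicit in \cite{BCHV21}, which takes both the functors $\Gamma_{\fp}$ and the ascent step from there. We write $[M,N]_*=\pi_*\Hom_R(M,N)$, and $\Thick(M)$ and $\Loc(M)$ for the thick and the localizing subcategory generated by $M$.

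\section{Gorenstein ring spectra}\label{sec:gorenstein}

This section fixes the terminology and lists the standard facts on which the proof depends.

\subsection{Local cohomology and injective modules}\label{ssec:local}
Let $R$ be a Noetherian ring spectrum and put $A=\pi_*R$. If $M$ is a compact $R$-module, then $\pi_*M$ and $[M,R]_*$ are finitely generated over $A$.

Given an ideal $\fa\subseteq A$, an $R$-module is \emph{$\fa$-torsion} if each of its homotopy classes is killed by a power of $\fa$. Choose $y_1,\dots,y_n\in\fa$ of even degree which generate $\fa$ up to radical, write $R/y_i$ for the cofiber of multiplication by $y_i$, and set
\[
K(\fa)=\bigotimes_{i=1}^n R/y_i,\qquad
\Gamma_{\cV(\fa)}M=M\otimes_R\bigotimes_{i=1}^n\fib\bigl(R\to R[1/y_i]\bigr).
\]
The Koszul object $K(\fa)$ is compact, and its dual $\Hom_R(K(\fa),R)$ is a suspension of $K(\fa)$. For a prime $\fp$ one puts $\Gamma_{\fp}M=(\Gamma_{\cV(\fp)}M)_{\fp}$. We denote by $\kappa(\fp)$ the graded field $A_{\fp}/\fp A_{\fp}$ and by $I_{\fp}$ its injective hull, which is also the injective hull of $A/\fp$. The \emph{socle} of an $A_{\fp}$-module is the submodule annihilated by $\fp$.

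\begin{enumerate}
\item[(F1)] The $\fa$-torsion modules form the subcategory $\Loc(K(\fa))$, and $\Gamma_{\cV(\fa)}$ is right adjoint to its inclusion \cite[Propositions 2.7 and 2.9]{BIK11}. As $K(\fa)$ is compact, any map from a compact module to an $\fa$-torsion module factors through a compact $\fa$-torsion module \cite[Lemma 2.3]{Nee92}.
\item[(F2)] An $A_{\fp}$-module $J$ is injective over $A_{\fp}$ if and only if it is injective over $A$. In that case its $\fp$-torsion submodule is the injective hull of its socle, and so is a direct sum of shifts of $I_{\fp}$ indexed by a basis of the socle. The functor $\Hom_A(-,I_{\fp})$ preserves the length of $A_{\fp}$-modules of finite length. This is Matlis' theory; see \cite[Sections 3.2 and 3.6]{BH98} and \cite[Section 2]{BIK08}.
\item[(F3)] For every injective $A$-module $I$, Brown representability provides an $R$-module $T(I)=T_R(I)$ with homotopy $I$ such that
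\[
\pi_*\colon[M,T(I)]_*\xrightarrow{\ \cong\ }\Hom_A(\pi_*M,I)
\]
for all $M$. In particular, every module with homotopy $I$ is equivalent to $T(I)$.
\end{enumerate}

\begin{defn}
A Noetherian ring spectrum $R$ has \emph{local Gorenstein duality of shift $a$} if $\Gamma_{\fp}R\simeq\Sigma^{a+\dim A/\fp}\,T(I_{\fp})$ for all primes $\fp$ of $A$.
\end{defn}

\subsection{The Gorenstein condition}
Now let $R$ be any augmented $k$-algebra. We write $\fm$ for the kernel of $\pi_*R\to k$, and set $\cE=\Hom_R(k,k)$ and $M^\vee=\Hom_k(M,k)$. The following notions come from \cite{DGI06}, and we use them in the form adopted in \cite{BCHV21}.

\begin{defn}
The algebra $R$, or its augmentation $R\to k$, is called
\begin{enumerate}
\item \emph{cosmall} if $R\in\Thick(k)$;
\item \emph{proxy-regular} if there is a compact $R$-module $C\in\Thick(k)$ with $k\in\Loc(C)$;
\item \emph{Gorenstein of shift $a$} if it is proxy-regular and $\Hom_R(k,R)\simeq\Sigma^ak$;
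\item \emph{orientable Gorenstein of shift $a$} if, moreover, $\Hom_R(k,R)\simeq\Sigma^a\Hom_R(k,R^\vee)$ as right $\cE$-modules;
\item \emph{dc-complete} if the natural map $R\to\Hom_{\cE}(k,k)$ is an equivalence.
\end{enumerate}
A morphism $S\to R$ is \emph{finite} if it makes $R$ a compact $S$-module.
\end{defn}

Orientability is put to use through the next lemma, which is due to Dwyer, Greenlees, and Iyengar \cite[Section 4]{DGI06}. We include the proof.

\begin{lem}\label{lem:evaluation}
Let $R$ be proxy-regular and $M$ an $R$-module. The source of the evaluation map
\[
\epsilon_M\colon\Hom_R(k,M)\otimes_{\cE}k\longrightarrow M
\]
lies in $\Loc(k)$, and its cofiber $N$ satisfies $\Hom_R(k,N)=0$ and $k\otimes_RN=0$.
\end{lem}

\begin{proof}
The first claim holds because every right $\cE$-module lies in $\Loc(\cE)$. Since $C$ is compact, $\Hom_R(C,\epsilon_M)$ is the composition map
\[
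\Hom_R(k,M)\otimes_{\cE}\Hom_R(C,k)\longrightarrow\Hom_R(C,M).
\]
This map is an equivalence with $k$ in place of $C$, and therefore also for $C\in\Thick(k)$. Hence $\Hom_R(C,N)=0$, and so $\Hom_R(k,N)=0$. Finally, $k\otimes_RN$ lies in $\Loc(k)\subseteq\Loc(C)$, while $\Hom_R(C,k\otimes_RN)\simeq k\otimes_R\Hom_R(C,N)=0$. Thus $k\otimes_RN=0$.
\end{proof}

\section{Localizing Gorenstein duality}\label{sec:localize}

In this section $R$ is an arbitrary Noetherian ring spectrum and $A=\pi_*R$. We begin with a criterion for a module to have injective homotopy, and then apply it to $\Gamma_{\fp}R$.

\begin{lem}\label{lem:baer}
Let $E$ be an injective $A$-module and $u\colon Y\to T(E)$ a map between $\fp$-torsion $R$-modules. Suppose that $[M,u]_*$ is injective for every compact $\fp$-torsion module $M$. Then $u$ identifies $\pi_*Y$ with an injective submodule of $E$.
\end{lem}

\begin{proof}
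First, $[M,u]_*$ is injective for \emph{every} compact $M$. Indeed, a map $M\to Y$ killed by $u$ lifts to the fiber $F$ of $u$. Since $F$ is $\fp$-torsion, the lift factors through a compact $\fp$-torsion module $M'$ by (F1), and $M'\to F\to Y$ is null by hypothesis. Taking $M=R$ gives $\pi_*Y\subseteq E$.

We now check Baer's criterion. Let $\fa$ be an ideal and $\phi\colon\fa\to\pi_*Y$ a homomorphism, which after suspending $u$ we may take to have degree zero. Choose a finite free $R$-module $P$ and a map $g\colon P\to R$ whose image on homotopy is $\fa$, and realize $\phi g_*$ by a map $h\colon P\to Y$. Let $i\colon M\to P$ be the fiber of $g$. Then $hi$ is zero on homotopy, so $uhi$ is null by (F3). As $M$ is compact, $hi$ is null. Therefore $h$ factors through $g$, and the resulting map $R\to Y$ induces an extension of $\phi$ to $A$.
\end{proof}

\begin{prop}\label{prop:adjacent}
Let $\fp\subsetneq\fq$ be primes of $A$ with no prime strictly between them. If $\pi_*\Gamma_{\fq}R\cong\Sigma^aI_{\fq}$, then $\pi_*\Gamma_{\fp}R\cong\Sigma^{a+1}I_{\fp}$.
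\end{prop}

\begin{proof}
Replacing $R$ by $R_{\fq}$ changes none of these modules, so we may assume that $A$ is local with maximal ideal $\fq$. Pick $x\in\fq\setminus\fp$ of even degree, and put
\[
X=\Sigma^{-a-1}\Gamma_{\cV(\fp)}R,\qquad Y=X[1/x].
\]
The only primes containing $\fp$ are $\fp$ and $\fq$. Hence for each $c\notin\fp$ some power of $x$ lies in $\fp+(c)$, so that $c$ acts invertibly on the $\fp$-torsion module $\pi_*Y$. This shows that $Y\simeq X_{\fp}=\Sigma^{-a-1}\Gamma_{\fp}R$, and our goal is to prove $\pi_*Y\cong I_{\fp}$. Since $\fp+(x)$ has radical $\fq$, the fiber of $X\to Y$ is $\Sigma^{-a-1}\Gamma_{\fq}R$. By hypothesis we therefore have a cofiber sequence
\[
X\longrightarrow Y\xrightarrow{\ \partial\ }T(I_{\fq}).
\]

\emph{Step 1: $\pi_*Y$ is injective.} Let $E$ be the $\fp$-torsion submodule of the injective $A_{\fp}$-module $\Hom_A(A_{\fp},I_{\fq})$. It is injective by (F2). Because $\pi_*Y$ is a $\fp$-torsion $A_{\fp}$-module, adjunction factors $\partial_*$ as $\pi_*Y\to E\to I_{\fq}$, the second map being evaluation at $1$. By (F3), $\partial$ factors through a map $u\colon Y\to T(E)$.

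Let $M$ be compact and $\fp$-torsion, and let $N$ be the kernel of $[M,u]_*$. Then $N$ is killed by $\partial$, so it lies in the image of $[M,X]_*$. By (F1), $[M,X]_*$ is a shift of $[M,R]_*$, and so $N$ is finitely generated over $A$. On the other hand, $x$ acts invertibly on both $Y$ and $T(E)$, whence $N=xN$. Nakayama's lemma gives $N=0$, and Lemma~\ref{lem:baer} shows that $\pi_*Y$ is an injective submodule of $E$. By (F2) it is a direct sum of $\mu$ shifts of $I_{\fp}$, for some cardinal $\mu$.

\emph{Step 2: there is exactly one summand.} Let $K=K(\fp)$, and let $\ell$ be the length of $(\pi_*K)_{\fp}$ over $A_{\fp}$. It is finite, because $\pi_*K$ is finitely generated and $\fp$-torsion. It is nonzero by Nakayama's lemma, applied to one factor $R/y_i$ at a time. Now (F1) and (F3) give
\[
\Sigma^{-a-1}([K,R]_*)_{\fp}\cong[K,Y]_*\cong\Hom_A\bigl((\pi_*K)_{\fp},\pi_*Y\bigr).
\]
The left side has length $\ell$, as $K$ is self-dual up to suspension. The right side has length $\mu\ell$ by (F2). Hence $\mu=1$.

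\emph{Step 3: the summand is not shifted.} The socle of $\pi_*Y$ is spanned over $\kappa(\fp)$ by a single element $\psi$ of the socle $\Hom_A(\kappa(\fp),I_{\fq})$ of $E$. Like every nonzero submodule of $I_{\fq}$, the image of $\psi$ contains $A/\fq$. Thus $\psi(z)=1$ for some nonzero homogeneous $z\in\kappa(\fp)$. Then $z\psi$ has degree zero and also spans the socle of $\pi_*Y$, so $\pi_*Y\cong I_{\fp}$.
\end{proof}

\begin{thm}\label{thm:localize}
Let $R$ be a ring spectrum such that $\pi_*R$ is Noetherian and local, with maximal ideal $\fm$. If $\Gamma_{\fm}R\simeq\Sigma^aT(I_{\fm})$, then $R$ has local Gorenstein duality of shift $a$.
\end{thm}

\begin{proof}
Given a prime $\fp$, let $d=\dim A/\fp$, which is finite, and choose a chain of primes $\fp=\fp_d\subsetneq\dots\subsetneq\fp_0=\fm$. It cannot be refined, so $d$ applications of Proposition~\ref{prop:adjacent} give $\pi_*\Gamma_{\fp}R\cong\Sigma^{a+d}I_{\fp}$. We conclude by (F3).
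\end{proof}

\section{Gorenstein ascent}\label{sec:ascent}

By Theorem~\ref{thm:localize}, it remains to establish duality at the maximal ideal. We first do this under a condition on $R$ alone, and then verify that condition in the setting of the ascent theorem. Let us say that $k$ \emph{detects torsion} over an augmented $k$-algebra $R$ if the only $\fm$-torsion module $N$ with $k\otimes_RN=0$ is $N=0$.

\begin{prop}\label{prop:criterion}
Let $R$ be an augmented $k$-algebra such that $A=\pi_*R$ is Noetherian and local and $k$ detects torsion. If $R$ is orientable Gorenstein of shift $r$, then it has local Gorenstein duality of shift $r$.
\end{prop}

\begin{proof}
If $M$ is $\fm$-torsion, then so is the cofiber of $\epsilon_M$. Since $k$ detects torsion, Lemma~\ref{lem:evaluation} shows that $\epsilon_M$ is an equivalence. An $\fm$-torsion module $M$ is therefore determined by the right $\cE$-module $\Hom_R(k,M)$.

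The $A$-module $\pi_*R^\vee=\Hom_k(A,k)$ is injective with socle $k$, so it contains $I_{\fm}$. By (F3) this inclusion is realized by a map $T(I_{\fm})\to R^\vee$, which becomes an equivalence under $\Hom_R(k,-)$. So does $\Gamma_{\fm}R\to R$, by (F1). Orientability thus says that
\[
\Hom_R(k,\Gamma_{\fm}R)\simeq\Hom_R(k,\Sigma^rT(I_{\fm}))
\]
as right $\cE$-modules. Hence $\Gamma_{\fm}R\simeq\Sigma^rT(I_{\fm})$, and Theorem~\ref{thm:localize} applies.
\end{proof}

\begin{thm}[Barthel--Castellana--Heard--Valenzuela]\label{thm:ascent}
Let $f\colon S\to R$ be a finite morphism between dc-complete augmented $k$-algebras, with $Q=R\otimes_Sk\to k$ cosmall. Suppose that $S$ and $R$ are orientable Gorenstein, of shifts $s$ and $r$. If $S$ has local Gorenstein duality of shift $s$, then $R$ has local Gorenstein duality of shift $r$.
\end{thm}

\begin{proof}
We verify the hypotheses of Proposition~\ref{prop:criterion}. The ring $\pi_*R$ is Noetherian, being a finitely generated $\pi_*S$-module. For a module $N$ over a dc-complete algebra $B$, adjunction gives $\Hom_B(N,B)\simeq\Hom_{\Hom_B(k,k)}(k\otimes_BN,k)$, and so
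\begin{equation}\label{eq:complete}
k\otimes_BN=0\quad\Longrightarrow\quad\Hom_B(N,B)=0.
\end{equation}
Taking $B=R$ and $N=R/y$ shows that every $y\notin\fm$ is a unit. Thus $\pi_*R$ is local.

Now let $N$ be an $\fm$-torsion $R$-module with $k\otimes_RN=0$. Restricting along $R\to Q$, cosmallness gives $Q\in\Thick(k)$ as an $R$-module, so $k\otimes_SN\simeq Q\otimes_RN=0$. Over $S$, the module $N$ is torsion for the augmentation ideal $\fn\subset\pi_*S$, which is maximal. By \eqref{eq:complete}, (F1), and duality for $S$ at $\fn$,
\[
0=\pi_*\Hom_S(N,S)\cong\pi_*\Hom_S(N,\Gamma_{\fn}S)\cong\Hom_{\pi_*S}(\pi_*N,\Sigma^sI_{\fn}).
\]
A nonzero $\fn$-torsion $\pi_*S$-module contains a shift of $k$, and hence admits a nonzero map of some degree to $I_{\fn}$. Therefore $N=0$, and $k$ detects torsion over $R$.
\end{proof}

\begin{rem}
The proof does not use the assumption that $S$ is orientable Gorenstein. It uses duality for $S$ only at $\fn$, and finiteness of $f$ only to see that $R$ is Noetherian.
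\end{rem}

\section{Examples}\label{sec:examples}

In this final section we recover the applications of \cite{BCHV21} to spaces. Their duality statements follow directly from Proposition~\ref{prop:criterion}, without ascent.

\subsection{Cochain algebras}
Write $\Cell_k$ for the right adjoint to the inclusion of $\Loc(k)$ into $R$-modules. An augmented $k$-algebra $R$ has \emph{Gorenstein duality of shift $a$} if $\Cell_kR\simeq\Sigma^aR^\vee$. We need one more standard fact \cite[Remark 3.17]{DGI06}.
\begin{enumerate}
\item[(F4)] If $R$ is a coconnective augmented $k$-algebra with $\pi_0R=k$, then every $R$-module whose homotopy is bounded below lies in $\Loc(k)$.
\end{enumerate}

\begin{prop}\label{prop:coconnective}
Let $R$ be a coconnective Noetherian augmented $k$-algebra with $\pi_0R=k$. Then $R$ has Gorenstein duality of shift $a$ if and only if it has local Gorenstein duality of shift $a$. Both hold if $R$ is orientable Gorenstein of shift $a$.
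\end{prop}

\begin{proof}
The ring $\pi_*R$ is local. The injective module $\pi_*R^\vee$ has socle $k$ and is $\fm$-torsion for degree reasons, so $R^\vee\simeq T(I_{\fm})$. Since $\pi_*K(\fm)$ is finite-dimensional, (F1) and (F4) show that $\Loc(k)$ is the category of $\fm$-torsion modules. Thus $\Cell_k\simeq\Gamma_{\fm}$, and the first claim follows from Theorem~\ref{thm:localize}. If $N$ is $\fm$-torsion and $k\otimes_RN=0$, then $N\simeq\Gamma_{\fm}R\otimes_RN=0$, because $\Gamma_{\fm}R\in\Loc(k)$. The second claim now follows from Proposition~\ref{prop:criterion}.
\end{proof}

A connected space $X$ with $H^*(X;k)$ of finite type is of \emph{Eilenberg--Moore type} if either $k=\Q$ and $\pi_1X$ is trivial, or $k$ has characteristic $p$ and $\pi_1X$ is a finite $p$-group.

\begin{thm}\label{thm:spaces}
Let $X$ be a space of Eilenberg--Moore type with $H^*(X;k)$ Noetherian. If $C^*(X;k)$ is Gorenstein of shift $a$, then it has local Gorenstein duality of shift $a$.
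\end{thm}

\begin{proof}
By Proposition~\ref{prop:coconnective} we need only orientability, and this is automatic by a standard argument \cite[Lemma 18.2]{Gre18}. Namely, $\cE\simeq C_*(\Omega X;k)$ by \cite[Section 4.22]{DGI06}. As $\cE$ is connective, an $\cE$-module with homotopy in a single degree is determined by the action of $\pi_0\cE=k[\pi_1X]$, and this algebra has only one module of dimension one.
\end{proof}

We deduce the version of the ascent theorem for fibrations given in \cite{BCHV21}. Part (2) below is the intermediate step that we have bypassed. It is used nowhere in this paper and is included only to recover the full statement; its proof follows \cite{BG08,BCHV21}.

\begin{cor}\label{cor:fibration}
Let $F\to Y\to X$ be a fiber sequence with $X$ and $Y$ of Eilenberg--Moore type and $H^*(F;k)$ finite-dimensional. Suppose that $S=C^*(X;k)$ and $R=C^*(Y;k)$ are Gorenstein, of shifts $s$ and $r$.
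\begin{enumerate}
\item If $S$ has local Gorenstein duality of shift $s$, or is merely Noetherian, then $R$ has local Gorenstein duality of shift $r$.
\item There is an equivalence of $R$-modules $\Hom_S(R,S)\simeq\Sigma^{s-r}R$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The group $\pi_1X$ acts nilpotently on $H^*(F;k)$, so the $E_2$-page of the Serre spectral sequence is finitely generated over $H^*(X;k)$. Hence so is $H^*(Y;k)$. It is therefore Noetherian, and Theorem~\ref{thm:spaces} applies.

(2) Both algebras are orientable, by the argument in the proof of Theorem~\ref{thm:spaces}. By (F4) and Lemma~\ref{lem:evaluation}, the maps $\epsilon_{R^\vee}$ and $\epsilon_{S^\vee}$ are equivalences. Consequently $\epsilon_R$ and $R\otimes_S\epsilon_S$ take the form
\[
U=\Sigma^rR^\vee\longrightarrow R,\qquad V=\Sigma^sR\otimes_SS^\vee\longrightarrow R,
\]
and both maps become equivalences under $k\otimes_R-$. We have $U\in\Loc(k)$. Also $V\in\Loc(R\otimes_Sk)\subseteq\Loc(k)$ by (F4), since $R\otimes_Sk\simeq C^*(F;k)$ by the Eilenberg--Moore theorem \cite{Dwy74}. Hence $U\simeq U\otimes_RV\simeq V$. As $R$ and $S$ are of finite type, applying $(-)^\vee$ gives $\Sigma^{-r}R\simeq\Sigma^{-s}\Hom_S(R,S)$.
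\end{proof}

\subsection{Rational spaces and classifying spaces}
For a space $Z$ with finite-dimensional mod $p$ cohomology, $\dim_pZ$ denotes the top degree of $H^*(Z;\F_p)$.

\begin{cor}\label{cor:examples}
In each of the following cases, $C^*(X;k)$ has local Gorenstein duality of shift $a$.
\begin{enumerate}
\item $k=\Q$, the space $X$ is simply connected with Noetherian cohomology, and $C^*(X;\Q)$ is Gorenstein of shift $a$.
\item $k=\F_p$, the space $X$ is the classifying space of a $p$-compact group, and $a=\dim_p\Omega X$.
\item $k=\F_p$, $X=BG$ for a compact Lie group $G$ such that $\Omega(BG^\wedge_p)$ has finite-dimensional mod $p$ cohomology, and $a=\dim_p\Omega(BG^\wedge_p)$.
\item $k=\F_p$, $X=B\cG$ for a $p$-local compact group $\cG$, and $C^*(B\cG;\F_p)$ is Gorenstein of shift $a$. This includes every $p$-local finite group, with $a=0$.
\end{enumerate}
\end{cor}

\begin{proof}
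Case (1) is an instance of Theorem~\ref{thm:spaces}. In case (2) the hypotheses of that theorem are known: $\pi_1X$ is a finite $p$-group and $H^*(X;\F_p)$ is Noetherian by \cite{DW94}, and $C^*(X;\F_p)$ is Gorenstein by \cite[Section 10.2]{DGI06}, with shift the top degree of the Poincar\'e duality algebra $H_*(\Omega X;\F_p)$. Case (3) is case (2) for $BG^\wedge_p$, which is $p$-complete and has the same cochains as $BG$ because $\pi_1BG$ is finite. In case (4), $\pi_1B\cG$ is a finite $p$-group \cite[Proposition 4.4]{BLO07} and $H^*(B\cG;\F_p)$ is Noetherian \cite[Corollary 4.26]{BCHV19}, so Theorem~\ref{thm:spaces} applies again. The cochains on a $p$-local finite group are Gorenstein of shift $0$ by \cite[Theorem 6.7]{CCM20}.
\end{proof}

\begin{rem}
In \cite{BCHV21}, case (4) is obtained under the additional assumption that $B\cG$ admits a homotopy monomorphism to the classifying space of a $p$-compact group. Our argument removes this assumption, but it does not decide whether $C^*(B\cG;\F_p)$ is Gorenstein for every $p$-local compact group.
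\end{rem}

\end{document}
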